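\documentclass{amsart}

\usepackage{amssymb,mathtools,esint}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RRn}{\mathbb{R}^n}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\px}{{p(\cdot)}}
\newcommand{\pdx}{{p'(\cdot)}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\diam}{diam}
\allowdisplaybreaks

\begin{document}

\title[A Short Proof of Variable Exponent Regularity]{A Short Proof of Variable Exponent Regularity under the Muckenhoupt Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
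Adamadze, Balci and Diening recently proved higher integrability of the gradient and local $L^\infty$ bounds for the $p(x)$-Laplacian when the exponent satisfies a Muckenhoupt condition and Nekvinda's decay condition. We give a short proof of both results. It relies only on Gehring's lemma and the classical potential estimate, and it avoids the theory of the maximal operator on variable exponent spaces. The decay condition turns out to be unnecessary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

We study weak solutions, on a domain $\Omega\subset\RRn$, of the equation
\begin{align}
  \label{eq:pde}
  -\divergence\big(\abs{\nabla u}^{p(x)-2}\nabla u\big)&=-\divergence\big(\abs{G}^{p(x)-2}G\big)
  \\
  \intertext{and of its homogeneous version}
  \label{eq:pde0}
  -\divergence\big(\abs{\nabla u}^{p(x)-2}\nabla u\big)&=0,
\end{align}
where $1<p^-\le p(x)\le p^+<\infty$. Our aim is an elementary proof of higher integrability of~$\nabla u$ for~\eqref{eq:pde} and of local boundedness of~$u$ for~\eqref{eq:pde0}. The only further assumption on the exponent is the Muckenhoupt condition $p\in\calA$, that is,
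\begin{align}
  \label{eq:A}
  [p]_\calA\coloneqq\sup_Q\frac{\norm{\ind_Q}_\px\norm{\ind_Q}_\pdx}{\abs{Q}}<\infty,
\end{align}
where $Q$ runs through all cubes in~$\RRn$.

The classical theory of these equations assumes that $p$ is $\log$-H\"older continuous; see \cite{Alk97,FZ99,AM01}, and \cite{Zhi95} for what can go wrong with rough exponents. Condition~\eqref{eq:A} allows discontinuous exponents such as those of Lerner~\cite{Ler05}. It corresponds to the $A_2$ condition in the work of Fabes, Kenig and Serapioni~\cite{FKS82} on degenerate linear equations, and its analogue for the double phase model was studied in~\cite{ADKO26}.

Adamadze, Balci and Diening \cite[Sections~4.1 and~4.2]{ABD26} proved higher integrability and local boundedness for $p\in\calA\cap\calN$, where $\calN$ denotes Nekvinda's decay condition~\cite{Nek04}. Their central tool is a Jensen inequality with a gain in the exponent. To obtain it, they first pass from $\calA\cap\calN$ to a global Muckenhoupt condition \cite[Theorem~4.52]{CF13}. They then apply Diening's left-openness theory (\cite{Die05}, \cite[Section~5.7]{DHHR11}) and the John--Nirenberg inequality. The resulting error term $\abs{Q}^\epsilon$ is too large for De~Giorgi's iteration, so they refine it by a stopping-time argument.

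We replace these four steps by two observations. First, on a small cube the exponent can be frozen at a constant~$q$ at the cost of a single weight~$W$: for all relevant values of~$t$,
\begin{align*}
  W(x)^{1-p(x)}\,t^q\le t^{p(x)}\le W(x)\,t^q.
\end{align*}
Condition~\eqref{eq:A} bounds the mean of~$W$, and Gehring's lemma then bounds the mean of a higher power of~$W$. The improved Jensen inequality follows in a few lines. Second, its error term can be kept in the form $\min\{\fint_Q f,\abs{Q}^\epsilon\}$. The second entry gives the estimate for the gradient, and the first is small enough for De~Giorgi's iteration. A single Sobolev--Poincar\'e inequality therefore serves both purposes.

The outcome is Theorems~\ref{thm:higher} and~\ref{thm:bounded}. They contain the two regularity theorems of~\cite{ABD26} with the same estimates, but without the hypothesis $p\in\calN$ and with an explicit~$\epsilon$ that depends only on~$p^-$ and~$p^+$. The only non-elementary results that we quote are Theorem~\ref{thm:gehring} and the estimate~\eqref{eq:potential}. Both are classical, contain no variable exponent, and are also used in~\cite{ABD26}.

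Several ingredients have predecessors in work on the maximal operator. Jensen inequalities for $p\in\calA$, with no gain in the exponent and with restrictions on the size of the average, go back to Kopaliani \cite[Lemma~2.4]{Kop07} and Lerner \cite[Lemma~3.1]{Ler10}. That $t^{\px}$ is locally an $A_\infty$ weight for suitable~$t$ is known from \cite{Ler10} and \cite[Lemma~5.3]{ADK26}; we give a direct proof of the version we need. That proof uses geometric interpolation of a pair of constants together with Young's inequality, a device that also appears in the work of Gon\c{c}alves, Oikari and Roberts \cite[Section~3.1]{GOR26}. A maximum of two conjugate powers like our~$W$, and the fact that it controls some values $t<1$ as well, appear in Lerner \cite[Section~2]{Ler26}. The overall route from Jensen's inequality through dyadic averages to the Gehring and De~Giorgi arguments is that of~\cite{ABD26}.

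In Section~\ref{sec:exponents} we freeze the exponent and prove the Jensen inequality. Section~\ref{sec:poincare} turns it into a Sobolev--Poincar\'e inequality, and Section~\ref{sec:regularity} contains the two regularity theorems.

\section{Variable Exponents and Jensen's Inequality}
\label{sec:exponents}

Throughout the paper, $p\colon\RRn\to[p^-,p^+]$ is measurable, $1<p^-\le p^+<\infty$, and $p\in\calA$. We write $p'=p/(p-1)$ and
\begin{align*}
  \norm{f}_\px\coloneqq\inf\Big\{\lambda>0:\int\abs{f(x)/\lambda}^{p(x)}\,dx\le1\Big\}.
\end{align*}
The space $L^\px(\Omega)$ consists of the functions on~$\Omega$ with finite norm, and $W^{1,\px}(\Omega)$ of those $u\in L^\px(\Omega)$ with $\abs{\nabla u}\in L^\px(\Omega)$. We usually abbreviate $p(x)$ by~$p$. Cubes are open with sides parallel to the axes, and $aQ$ is the concentric dilate of a cube or ball~$Q$. The mean of $f$ over~$E$ is $\mean{f}_E=\fint_Ef\,dx$. The notation $a\lesssim b$ means $a\le c\,b$ with $c=c(n,p^-,p^+,[p]_\calA)$. We fix
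\begin{align}
  \label{eq:constants}
  K\coloneqq\max\{1,[p]_\calA\},\qquad
  \gamma\coloneqq\min\Big\{p^--1,\frac1{p^+-1}\Big\},\qquad
  \epsilon\coloneqq\frac{\gamma}{p^+}.
\end{align}

For a cube~$Q$ let $\lambda_Q\coloneqq1/\norm{\ind_Q}_\px$ and $\mu_Q\coloneqq1/\norm{\ind_Q}_\pdx$. Since $p$ and $p'$ are bounded, the definition of the norm and~\eqref{eq:A} give
\begin{align}
  \label{eq:basic}
  \fint_Q\lambda_Q^{p}\,dx=\fint_Q\mu_Q^{p'}\,dx=\frac1{\abs{Q}}\le K\lambda_Q\mu_Q.
\end{align}
This is all we use about the exponent. Note that $\lambda_Q,\mu_Q>1$ if $\abs{Q}<1$, and that $\lambda_Q\le\lambda_P$ if $P\subset Q$.

We need Gehring's lemma in the following form, see \cite[Theorem~6.6]{Giu03}.

\begin{theorem}[Gehring, Giaquinta--Modica]
  \label{thm:gehring}
  Let $Q$ be a cube, $\theta\in(0,1)$ and $c_1,\sigma>0$. Let $U\in L^1(2Q)$ and $H\in L^{1+\sigma}(2Q)$ be non-negative with
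  \begin{align*}
    \fint_PU\,dx\le c_1\bigg(\fint_{2P}U^\theta\,dx\bigg)^{1/\theta}+c_1\fint_{2P}H\,dx
  \end{align*}
  for all cubes $P$ with $2P\subset2Q$. Then there are $\delta\in(0,\sigma]$ and $c_2>0$, depending only on $n$, $\theta$, $c_1$ and $\sigma$, such that
  \begin{align*}
    \bigg(\fint_QU^{1+\delta}\,dx\bigg)^{\frac1{1+\delta}}\le c_2\fint_{2Q}U\,dx+c_2\bigg(\fint_{2Q}H^{1+\delta}\,dx\bigg)^{\frac1{1+\delta}}.
  \end{align*}
\end{theorem}

The next lemma takes over the role that $\log$-H\"older continuity has in the classical theory.

\begin{lemma}[Freezing the exponent]
  \label{lem:freeze}
  There is $\delta_0=\delta_0(n,p^-,p^+,[p]_\calA)>0$ with the following property. Let $Q$ be a cube with $\abs{2Q}<1$, let $\lambda\coloneqq\lambda_{2Q}$, and define the number~$q$ by $\lambda^q=1/\abs{2Q}$. Then $0<q\le p^+$, and the function
  \begin{align*}
    W\coloneqq\max\big\{\lambda^{p-q},\,\lambda^{\frac{q-p}{p-1}}\big\}\ge1
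  \end{align*}
  satisfies $\fint_QW^{1+\delta_0}\,dx\lesssim1$ and
  \begin{align}
    \label{eq:freeze}
    W^{1-p}\,t^q\le t^p\le W\,t^q\qquad\text{for all }t\in[\lambda^{-\gamma},\lambda].
  \end{align}
\end{lemma}

\begin{proof}
  We have $\lambda>1$ and $1<\lambda^q=\fint_{2Q}\lambda^p\,dx\le\lambda^{p^+}$, so $0<q\le p^+$. The two exponents in the definition of~$W$ have opposite signs, so $W\ge1$.

  By the definition of $W$, the interval $[W^{1-p},W]$ contains $\lambda^{p-q}$. It also contains~$1$, and hence $\lambda^{\theta(p-q)}$ for every $\theta\in[0,1]$. For $\theta\in[-\gamma,0]$ the choice of~$\gamma$ gives
  \begin{align*}
    W^{1-p}\le W^{\theta}\le\lambda^{\theta(p-q)}\le W^{\theta(1-p)}\le W.
  \end{align*}
  With $t=\lambda^\theta$ this proves~\eqref{eq:freeze}.

  Next we prove a reverse H\"older inequality for~$\lambda^p$. Let $P\subset2Q$ be a cube. Since $1<\lambda\le\lambda_P$, we can write $\lambda=\lambda_P^\theta$ with $\theta\in(0,1]$. Put $\tau\coloneqq\mu_P^\theta$ and $T\coloneqq\abs{P}^{-\theta}$. Raising~\eqref{eq:basic} for~$P$ to the power~$\theta$ and using H\"older's inequality, we get
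  \begin{align*}
    \fint_P\lambda^p\,dx\le T,\qquad\fint_P\tau^{p'}\,dx\le T,\qquad T\le K\lambda\tau.
  \end{align*}
  By Young's inequality, $4T\le(4K)^{p^+}\lambda^p+\tau^{p'}$ at every point. Taking square roots and averaging over~$P$ gives
  \begin{align*}
    2\,T^{1/2}\le(4K)^{p^+/2}\fint_P\lambda^{p/2}\,dx+T^{1/2},
  \end{align*}
  and therefore
  \begin{align*}
    \fint_P\lambda^p\,dx\le T\le(4K)^{p^+}\bigg(\fint_P\lambda^{p/2}\,dx\bigg)^2.
  \end{align*}
  Since \eqref{eq:basic} is symmetric in $p$ and~$p'$, the same holds for $\mu^{p'}$, where $\mu\coloneqq\mu_{2Q}$, with the constant $(4K)^{(p^-)'}$. The functions $\abs{2Q}\lambda^p$ and $\abs{2Q}\mu^{p'}$ have mean~$1$ on~$2Q$. So Theorem~\ref{thm:gehring} with $H=0$ yields $\delta_0>0$ such that
  \begin{align*}
    \fint_Q\big(\abs{2Q}\lambda^p\big)^{1+\delta_0}\,dx+\fint_Q\big(\abs{2Q}\mu^{p'}\big)^{1+\delta_0}\,dx\lesssim1.
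  \end{align*}
  This bounds the mean of $W^{1+\delta_0}$, because $\lambda^{p-q}=\abs{2Q}\lambda^p$ and, by~\eqref{eq:basic},
  \begin{equation*}
    \lambda^{\frac{q-p}{p-1}}=\abs{2Q}\big(\abs{2Q}\lambda\big)^{-p'}\le\abs{2Q}(K\mu)^{p'}.\qedhere
  \end{equation*}
\end{proof}

For the rest of the paper we fix $s=s(n,p^-,p^+,[p]_\calA)>1$ so close to~$1$ that
\begin{align}
  \label{eq:s}
  s\le1+\delta_0,\qquad p^--1\le(1+\delta_0)(p^--s),\qquad n\big(s-\tfrac1s\big)<1.
\end{align}
The second inequality then also holds with $p(x)$ in place of~$p^-$.

\begin{theorem}[Improved Jensen inequality]
  \label{thm:jensen}
  Let $Q$ be a cube and let $f\ge0$ satisfy $\int_Qf^p\,dx\le1$. Then
  \begin{align}
    \label{eq:jensen}
    \bigg(\fint_Q\mean{f}_Q^{sp}\,dx\bigg)^{1/s}\lesssim\bigg(\fint_Qf^{p/s}\,dx\bigg)^s+\min\big\{\mean{f}_Q,\abs{Q}^\epsilon\big\}.
  \end{align}
\end{theorem}

\begin{proof}
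  Let $t\coloneqq\mean{f}_Q$. If $\abs{2Q}\ge1$, then $t\le\fint_Q(1+f^p)\,dx\le1+2^n$. Hence $t^p\lesssim t\lesssim\abs{Q}^\epsilon$, and~\eqref{eq:jensen} follows.

  Now let $\abs{2Q}<1$. Take $\lambda$, $q$ and $W$ from Lemma~\ref{lem:freeze}, and let $\mu\coloneqq\mu_{2Q}$. By Young's inequality, $\mu\abs{Q}\,t\le\int_Q(f^p+\mu^{p'})\,dx\le2$, so \eqref{eq:basic} gives $t\le2^{n+1}K\lambda$. Dividing $f$ by $2^{n+1}K$ changes each side of~\eqref{eq:jensen} by a bounded factor, so we may assume $t\le\lambda$. If $t<\lambda^{-\gamma}$, then
  \begin{align*}
    t^p\le t\le\abs{2Q}^{\gamma/q}\le\abs{2Q}^\epsilon,
  \end{align*}
  and~\eqref{eq:jensen} follows again.

  In the remaining case \eqref{eq:freeze} applies to~$t$. Its upper bound and $s\le1+\delta_0$ give
  \begin{align}
    \label{eq:upper}
    \bigg(\fint_Qt^{sp}\,dx\bigg)^{1/s}\le t^q\bigg(\fint_QW^s\,dx\bigg)^{1/s}\lesssim t^q.
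  \end{align}
  Let $\kappa\coloneqq(2\fint_QW^{1+\delta_0}\,dx)^{-1}$, so that $1\lesssim\kappa\le1$, and let $S\coloneqq Q\cap\{f>\kappa W^{1+\delta_0}t\}$. Then $\fint_Q\ind_{Q\setminus S}f\,dx\le t/2$, and hence $\fint_Q\ind_Sf\,dx\ge t/2$. On~$S$, the lower bound in~\eqref{eq:freeze} and the second condition in~\eqref{eq:s} give
  \begin{align*}
    f^{p/s}=t^{p/s}\Big(\frac ft\Big)^{\frac{p-s}s}\,\frac ft
    \ge t^{q/s}\,W^{\frac{1-p}s}\big(\kappa W^{1+\delta_0}\big)^{\frac{p-s}s}\,\frac ft
    \ge\kappa^{p^+}t^{q/s}\,\frac ft.
  \end{align*}
  Thus $\fint_Qf^{p/s}\,dx\ge\frac12\kappa^{p^+}t^{q/s}$. Together with~\eqref{eq:upper} this proves~\eqref{eq:jensen}.
\end{proof}

\section{The Sobolev--Poincar\'e Inequality}
\label{sec:poincare}

We combine Theorem~\ref{thm:jensen} with the potential estimate \cite[Lemma~7.16]{GT01}: if $D$ is a bounded convex domain, $E\subset D$ has positive measure and $u\in W^{1,1}(D)$, then
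\begin{align}
  \label{eq:potential}
  \abs{u(x)-\mean{u}_E}\le\frac{(\diam D)^n}{n\abs{E}}\int_D\frac{\abs{\nabla u(y)}}{\abs{x-y}^{n-1}}\,dy\qquad\text{for a.e.\ }x\in D.
\end{align}

\begin{theorem}[Sobolev--Poincar\'e]
  \label{thm:poincare}
  Let $D$ be a ball or a cube of diameter~$r$, and let $E\subset D$ with $\abs{E}\ge\frac14\abs{D}$. Let $u\in W^{1,1}(D)$ satisfy $\int_D\abs{\nabla u}^p\,dx\le L$ for some $L\ge1$. Then
  \begin{multline*}
    \bigg(\fint_D\bigg(\frac{\abs{u-\mean{u}_E}}r\bigg)^{sp}dx\bigg)^{1/s}
    \\
    \lesssim L^{p^+}\Bigg[\bigg(\fint_D\abs{\nabla u}^{p/s}\,dx\bigg)^s+\min\bigg\{\fint_D\abs{\nabla u}\,dx,\ \abs{D}^\epsilon\bigg\}\Bigg].
  \end{multline*}
\end{theorem}

\begin{proof}
  Replacing $u$ by $u/L$, we may assume $L=1$. Let $\Lambda$ be the expression in square brackets, and let $f\coloneqq\abs{\nabla u}$ on~$D$ and $f\coloneqq0$ elsewhere. Choose a cube $Q\supset D$ of side length~$r$, so that $\abs{Q}\lesssim\abs{D}$. For $k\ge0$ divide $Q$ into $2^{kn}$ congruent cubes, call this family~$\mathcal{P}_k$, and set
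  \begin{align*}
    T_kf\coloneqq\sum_{P\in\mathcal{P}_k}\ind_P\,\mean{f}_{3P}.
  \end{align*}
  If $x\in P\in\mathcal{P}_k$, then the annulus $\{y:2^{-k-1}r<\abs{x-y}\le2^{-k}r\}$ lies in~$3P$. Splitting the integral in~\eqref{eq:potential} into these annuli gives $\abs{u-\mean{u}_E}\lesssim r\sum_{k\ge0}2^{-k}T_kf$ a.e.\ in~$D$. By convexity of $t\mapsto t^p$,
  \begin{align}
    \label{eq:pointwise}
    \bigg(\frac{\abs{u-\mean{u}_E}}r\bigg)^p\lesssim\sum_{k\ge0}2^{-k}(T_kf)^p\qquad\text{a.e.\ in }D.
  \end{align}
  The cubes $3P$ with $P\in\mathcal{P}_k$ overlap at most $3^n$ times. Hence $\sum_{P\in\mathcal{P}_k}\mean{g}_{3P}\le2^{kn}\mean{g}_D$ for every $g\ge0$ that vanishes outside~$D$. Using this, the embedding $\ell^1\subset\ell^s$ (twice) and Theorem~\ref{thm:jensen} on each cube~$3P$, we obtain
  \begin{align*}
    \bigg(\fint_D(T_kf)^{sp}\,dx\bigg)^{1/s}
    &\lesssim2^{-kn/s}\sum_{P\in\mathcal{P}_k}\bigg(\fint_{3P}\mean{f}_{3P}^{sp}\,dx\bigg)^{1/s}
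    \\
    &\lesssim2^{-kn/s}\sum_{P\in\mathcal{P}_k}\Big(\mean{f^{p/s}}_{3P}^s+\min\big\{\mean{f}_{3P},\abs{D}^\epsilon\big\}\Big)
    \\
    &\le2^{-kn/s}\Big(2^{kns}\mean{f^{p/s}}_D^s+2^{kn}\min\big\{\mean{f}_D,\abs{D}^\epsilon\big\}\Big)
    \\
    &\le2^{kn(s-1/s)}\Lambda.
  \end{align*}
  Since $n(s-1/s)<1$, the claim follows from~\eqref{eq:pointwise} and Minkowski's inequality in~$L^s(D)$.
\end{proof}

\section{Regularity Results}
\label{sec:regularity}

Let $G\in L^\px_\loc(\Omega;\RRn)$. We call $u\in W^{1,\px}(\Omega)$ a weak solution of~\eqref{eq:pde} if
\begin{align}
  \label{eq:weak}
  \int_\Omega\abs{\nabla u}^{p-2}\nabla u\cdot\nabla\psi\,dx=\int_\Omega\abs{G}^{p-2}G\cdot\nabla\psi\,dx
\end{align}
for all $\psi\in W^{1,\px}(\Omega)$ with compact support in~$\Omega$. Equation~\eqref{eq:pde0} is the case $G=0$. Every weak solution in the sense of~\cite{ABD26} has this property. The equation enters only through the following standard estimate.

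\begin{lemma}[Caccioppoli inequality]
  \label{lem:caccioppoli}
  Let $u$ be a weak solution of~\eqref{eq:pde}, let $k\in\mathbb{R}$, and let $v=u-k$ or $v=(u-k)_+$. Then for every Lipschitz function $\eta\colon\Omega\to[0,1]$ with compact support,
  \begin{align*}
    \int_\Omega\eta^{p^+}\abs{\nabla v}^p\,dx\lesssim\int_\Omega\abs{v\nabla\eta}^p\,dx+\int_\Omega\eta^{p^+}\abs{G}^p\,dx.
  \end{align*}
\end{lemma}

\begin{proof}
  Test~\eqref{eq:weak} with $\psi=\eta^{p^+}v$. Since $\nabla u=\nabla v$ a.e.\ on $\{\nabla\psi\ne0\}$, we get
  \begin{align*}
    \int_\Omega\eta^{p^+}\abs{\nabla v}^p\,dx
    &\le p^+\int_\Omega\eta^{p^+-1}\big(\abs{\nabla v}^{p-1}+\abs{G}^{p-1}\big)\abs{v\nabla\eta}\,dx
    \\
    &\quad+\int_\Omega\eta^{p^+}\abs{G}^{p-1}\abs{\nabla v}\,dx.
  \end{align*}
  As $p'\ge(p^+)'$, we have $\eta^{(p^+-1)p'}\le\eta^{p^+}$. So Young's inequality bounds the right-hand side by half of the left-hand side plus a multiple of the two integrals in the claim.
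\end{proof}

\subsection{Higher Integrability}

Here we use the entry $\abs{D}^\epsilon$ of the minimum in Theorem~\ref{thm:poincare}.

\begin{theorem}[Higher integrability]
  \label{thm:higher}
  Let $p\in\calA$ with $1<p^-\le p^+<\infty$, let $G\in L^{\px(1+\sigma_0)}_\loc(\Omega;\RRn)$ for some $\sigma_0>0$, and let $u$ be a weak solution of~\eqref{eq:pde}. Let $\epsilon$ be given by~\eqref{eq:constants}. Then there are $\delta\in(0,\sigma_0]$ and $C>0$, depending only on $n$, $p^-$, $p^+$, $[p]_\calA$ and $\sigma_0$, such that $\abs{\nabla u}\in L^{\px(1+\delta)}_\loc(\Omega)$ and
  \begin{multline}
    \label{eq:higher}
    \bigg(\fint_Q\abs{\nabla u}^{p(1+\delta)}\,dx\bigg)^{\frac1{1+\delta}}
    \\
    \le C\fint_{2Q}\abs{\nabla u}^p\,dx+C\bigg(\fint_{2Q}\abs{G}^{p(1+\delta)}\,dx\bigg)^{\frac1{1+\delta}}+C\abs{Q}^\epsilon
  \end{multline}
  for every cube $Q$ with $2Q\Subset\Omega$ and $\int_{2Q}\abs{\nabla u}^p\,dx\le1$.
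\end{theorem}

\begin{proof}
  Let $P$ be a cube with $2P\subset2Q$, and let $r\coloneqq\diam(2P)$. Apply Lemma~\ref{lem:caccioppoli} with $v=u-\mean{u}_{2P}$ and a cutoff function satisfying $\ind_P\le\eta\le\ind_{2P}$ and $\abs{\nabla\eta}\lesssim1/r$. Then use H\"older's inequality and Theorem~\ref{thm:poincare} with $E=D=2P$ and $L=1$. This gives
  \begin{align*}
    \fint_P\abs{\nabla u}^p\,dx
    &\lesssim\fint_{2P}\bigg(\frac{\abs{u-\mean{u}_{2P}}}r\bigg)^pdx+\fint_{2P}\abs{G}^p\,dx
    \\
    &\lesssim\bigg(\fint_{2P}\abs{\nabla u}^{p/s}\,dx\bigg)^s+\fint_{2P}\big(\abs{G}^p+\abs{Q}^\epsilon\big)\,dx.
  \end{align*}
  Theorem~\ref{thm:gehring} with $U=\abs{\nabla u}^p$, $H=\abs{G}^p+\abs{Q}^\epsilon$, $\theta=1/s$ and $\sigma=\sigma_0$ yields~\eqref{eq:higher}. Every point of~$\Omega$ is the center of an admissible cube~$Q$, so $\abs{\nabla u}\in L^{\px(1+\delta)}_\loc(\Omega)$.
\end{proof}

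\subsection{Local Boundedness}

In De~Giorgi's iteration we use the other entry of the minimum.

\begin{theorem}[Local boundedness]
  \label{thm:bounded}
  Let $p\in\calA$ with $1<p^-\le p^+<\infty$, and let $u$ be a weak solution of~\eqref{eq:pde0}. Let $B$ be a ball of radius~$R$ with $2B\Subset\Omega$, $\abs{B}\le1$ and $\int_{2B}\abs{\nabla u}^p\,dx\le1$. Then
  \begin{align*}
    \frac{\norm{u-\mean{u}_{2B}}_{L^\infty(B)}}R\le c\,\bigg(\fint_{2B}\bigg(\frac{\abs{u-\mean{u}_{2B}}}R\bigg)^pdx+1\bigg)^{1/p^-},
  \end{align*}
  where $c=c(n,p^-,p^+,[p]_\calA)$.
\end{theorem}

\begin{proof}
  We may assume $\mean{u}_{2B}=0$. Since $-u$ is also a solution, it suffices to bound $u$ from above. Let $Y\coloneqq\fint_{2B}\abs{u/R}^p\,dx$. Theorem~\ref{thm:poincare} with $E=D=2B$ and H\"older's inequality give
  \begin{align}
    \label{eq:Y}
    \abs{2B}\,Y\lesssim\int_{2B}\abs{\nabla u}^p\,dx+\abs{2B}^{1+\epsilon}\lesssim1.
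  \end{align}
  Let $d\ge1$ be a number to be fixed later. For $i\ge0$ set
  \begin{gather*}
    B_i\coloneqq(1+2^{-i-1})B,\qquad v_i\coloneqq\big(u-(1-2^{-i})dR\big)_+,\qquad A_i\coloneqq B_i\cap\{v_{i+1}>0\},
    \\
    Y_i\coloneqq\fint_{2B}\ind_{B_i}\Big(\frac{v_i}R\Big)^p\,dx\le Y,\qquad a_i\coloneqq\frac{\abs{A_i}}{\abs{2B}}.
  \end{gather*}
  On $A_i$ we have $v_i/R\ge2^{-i-1}d$. Hence
  \begin{align}
    \label{eq:measure}
    a_i\lesssim2^{ip^+}d^{-p^-}Y_i.
  \end{align}
  Choose Lipschitz functions $\eta_i$ with $\ind_{B_{i+1}}\le\eta_i\le\ind_{B_i}$ and $\abs{\nabla\eta_i}\le2^{i+2}/R$, and let $z_i\coloneqq\eta_i^{p^+}v_{i+1}$. The product rule and Lemma~\ref{lem:caccioppoli} give
  \begin{align}
    \label{eq:energy}
    \fint_{2B}\abs{\nabla z_i}^p\,dx\lesssim\fint_{2B}\abs{v_{i+1}\nabla\eta_i}^p\,dx\lesssim2^{ip^+}Y_i.
  \end{align}
  By \eqref{eq:Y} and~\eqref{eq:energy}, Theorem~\ref{thm:poincare} applies to~$z_i$ on $D=2B$ with $L\lesssim2^{ip^+}$. We take $E=2B\setminus B_0$, so that $\abs{E}\ge\frac14\abs{2B}$ and $\mean{z_i}_E=0$. Both $z_i$ and $\nabla z_i$ vanish a.e.\ outside~$A_i$; in particular, $\abs{\nabla z_i}\le\abs{\nabla z_i}^p+\ind_{A_i}$ a.e. Let $\alpha\coloneqq1-1/s$. H\"older's inequality, Theorem~\ref{thm:poincare}, \eqref{eq:measure} and~\eqref{eq:energy} give
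  \begin{align}
    \label{eq:step}
    \begin{aligned}
      Y_{i+1}&\le a_i^\alpha\bigg(\fint_{2B}\Big(\frac{z_i}R\Big)^{sp}\,dx\bigg)^{1/s}
      \\
      &\lesssim a_i^\alpha\,2^{i(p^+)^2}\bigg(\fint_{2B}\abs{\nabla z_i}^p\,dx+a_i\bigg)
      \lesssim a_i^\alpha\,2^{ip^+(p^++1)}\,Y_i.
    \end{aligned}
  \end{align}
  Inserting~\eqref{eq:measure} once more, we see that $y_i\coloneqq d^{-p^-}Y_i$ satisfies
  \begin{align*}
    y_{i+1}\le c_0\,b^i\,y_i^{1+\alpha}
  \end{align*}
  with $b\coloneqq2^{p^+(p^++2)}$ and $c_0=c_0(n,p^-,p^+,[p]_\calA)$. Now fix $d$ by
  \begin{align*}
    d^{p^-}=1+c_0^{1/\alpha}b^{1/\alpha^2}Y.
  \end{align*}
  Then $c_0y_0^\alpha\le b^{-1/\alpha}$, and induction gives $y_i\le b^{-i/\alpha}y_0$. So $Y_i\to0$. Since $B\subset B_i$ and $(u-dR)_+\le v_i$ for all~$i$, we conclude that $u\le dR$ a.e.\ in~$B$.
\end{proof}

\begin{remark}
  The bound from above tests the equation only with non-negative functions, so it holds for weak subsolutions. Moreover, \eqref{eq:step} gives $Y_1\lesssim a_0^\alpha Y_0$. Starting the induction at $i=1$, we can therefore replace $Y$ in the choice of~$d$ by a constant multiple of
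  \begin{align*}
    \bigg(\frac{\abs{2B\cap\{u>\mean{u}_{2B}\}}}{\abs{2B}}\bigg)^\alpha\fint_{2B}\bigg(\frac{(u-\mean{u}_{2B})_+}R\bigg)^pdx.
  \end{align*}
  This recovers the refined estimate for subsolutions in \cite[Section~4.2]{ABD26}, again without the decay condition.
\end{remark}

\end{document}
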